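# Signal Detection with Fewer Snapshots than Sources: The Sample Complexity of Large Linear Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silverstein and Combettes proposed to read the number of sources seen by $p$ sensors from the splitting of the spectrum of the sample covariance matrix, which takes a number of snapshots proportional to $p$. We determine how many snapshots are really needed when the array is uniform and linear. The number of sources may be any fraction of $p$ bounded away from one, and their directions and correlations are unknown. The only spectral assumption is that the signal eigenvalues are bounded and separated from the noise eigenvalue. The minimax sample size for finding the exact number of sources is $p\exp(-\Theta(\sqrt{\log p}))$. The upper bound is attained in polynomial time under a fourth moment condition, and the lower bound holds for every detector, even with Gaussian data. The splitting threshold is therefore not a limit of such an array: the sources can be counted from far fewer snapshots than there are sources, and from too few to estimate the signal subspace.

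## 1 Introduction

When $q$ signals reach $p$ sensors in white noise, $q$ is the number of eigenvalues of the spatial covariance matrix $R$ that exceed the noise power. Classical detectors [19] need enough snapshots for the sample covariance matrix $\widehat R$ to be close to $R$. Silverstein and Combettes [1] considered scenes in which $q$ is proportional to $p$. They found the value of $p/n$, where $n$ is the number of snapshots, below which the limiting spectrum of $\widehat R$ splits into a noise part and a signal part. Their experiments with a uniform linear array suggested that the two parts contain exactly $p-q$ and $q$ eigenvalues. This exact separation was proved by Bai and Silverstein [2] and extended in [3], [4].

It remains to ask whether a sample size proportional to $p$ is necessary. If nothing is known about the array, it is necessary even for one source [5], [6]. The ratio $q/p$ can be estimated from $o(p)$ snapshots [7], but this does not give $q$.

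For a uniform linear array, several special cases are understood. Uncorrelated sources make $R$ Toeplitz, and such matrices can be estimated from few snapshots [13]. For correlated sources, the standard device is spatial smoothing [9]. The closest work to ours is its random matrix analysis by Pham, Loubaton, and Vallet [10], which allows $n=o(p)$ but keeps $q$ fixed and assumes a spectral gap for the smoothed matrix. Other guarantees depend on the separation of the sources or the conditioning of the steering matrix [11], [12]. To our knowledge, neither a sublinear upper bound nor a nearly linear lower bound was known for this array with proportionally many sources and a gap in the spectrum of $R$ alone.

The purpose of this paper is to show that the sample size required in that setting is

$$p\exp\big(-\Theta(\sqrt{\log p})\big).$$

Exact detection is thus possible for every limiting value of $p/n$, however large, and impossible with $p^{1-\delta}$ snapshots for any fixed $\delta>0$.

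Section 2 contains the results on random matrices that we need. Section 3 states the detection theorems and describes the detector, and Section 4 concludes. Proofs are collected in the Appendix (Section 5).

## 2 Spectral Theory of Random Matrices

The operator, Frobenius, and nuclear norms are denoted by $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$. The number of strictly positive eigenvalues of a Hermitian matrix $H$ is $\nu_+(H)$. Projectors are orthogonal, and Gaussian vectors are centered, complex, and circular. The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on the dimensions.

We consider i.i.d. copies $X_1,X_2,\dots$ of a random vector $X$ in $\mathbb C^p$ such that, with $R=\mathsf EXX^*$,

$$(\forall u\in\mathbb C^p)\qquad \mathsf E|u^*X|^4\le\kappa\,(u^*Ru)^2. \tag{2.1}$$

Gaussian vectors satisfy (2.1) with $\kappa=2$. Let $U$ be the forward cyclic shift of $\mathbb C^{2p}$ and, for $1\le k\le p$, set

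$$\mathcal S_k(H)=\frac1k\sum_{s=0}^{k-1}U^sHU^{-s}.$$

This is spatial smoothing on an array padded with $p$ zeros. In the next two propositions, $\|R\|\le b$, and $C$ depends only on $b$ and $\kappa$.

**Proposition 1.** *Let $Y_t=\mathcal S_k(X_tX_t^*\oplus0)$ and*

$$\widehat M=\frac1m\sum_{t=1}^mY_t\,1_{\{\|Y_t\|_2\le pk^{-1/4}\}}. \tag{2.2}$$

*If $mk^{1/4}\ge p\log p$ then, with probability at least $1-1/p$,*

$$\|\widehat M-\mathcal S_k(R\oplus0)\|\le Ck^{-1/4}+C\sqrt{\frac{p\log p}{mk^{1/4}}}.$$

Bilinear forms of polynomials in $R$ can be estimated when $R$ itself cannot. This idea is due to Kong and Valiant [7], [8]. We use the following version.

**Proposition 2.** *Let $T=(R\oplus0)+T_0$, where $T_0$ is nonrandom and $\|T_0\|\le b$. Obtain $\widehat T_1,\dots,\widehat T_j$ from $T$ by replacing $R$ with the sample covariance matrices of $j$ disjoint groups of $m\le p$ snapshots. For nonrandom vectors $u,v$ and matrices $M_i$ of norm at most one,*

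$$\mathsf E\big|u^*\widehat T_1M_1\cdots M_{j-1}\widehat T_jv-u^*TM_1\cdots M_{j-1}Tv\big|^2\le\frac1p\Big(\frac{Cp}m\Big)^j.$$

Our next result goes in the opposite direction. It says that a change in a covariance matrix cannot be detected if it is linked to the known directions only through a long chain of random ones.

Write $\mathbb C^p$ as the orthogonal sum of a subspace $\mathcal E_0$ and subspaces $\mathcal E_{i,a}$, where $1\le i\le N$, $1\le a\le d$, and $d\ge3$. We call $a$ the *layer*. Let $(\omega_{i,a})$ be independent random variables with finitely many values. Let $\Phi=[\Phi_0\ \Phi_1\cdots\Phi_d]$ be a $p\times D$ matrix with orthonormal columns, and let

$$R_\pm=R_*+\Phi B_\pm\Phi^*,$$

where $R_*$ and $B_\pm$ are nonrandom and Hermitian. We assume the following.

* **(A1)** $\Phi_0$ is nonrandom and has its columns in $\mathcal E_0$. For $a\ge1$, $\Phi_a=\sum_i\Phi_{i,a}$, where $\Phi_{i,a}$ has its columns in $\mathcal E_{i,a}$ and $\|\Phi_{i,a}\|_2^2\le\Lambda/N$.
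* **(A2)** $\Phi_{i,a}$ is a function of $\omega_{i,1},\dots,\omega_{i,a}$ with mean zero given $\omega_{i,1},\dots,\omega_{i,a-1}$.
* **(A3)** $R_*$ acts as one scalar on all the $\mathcal E_{i,a}$ and preserves the range of $\Phi_0$. The spectra of $R_*$ and $R_\pm$ lie in $[1,b]$.
* **(A4)** Block $(a,a')$ of $B_\pm$ vanishes if $|a-a'|>2$. Block $(a,a')$ of $B_+-B_-$ vanishes unless $a,a'\ge d-1$.

**Theorem 1.** *Draw $\omega$ and an independent fair sign $\varepsilon$, and then $n$ i.i.d. Gaussian snapshots with covariance $R_\varepsilon$. Let $(\Phi',\varepsilon')$ be a conditionally independent copy of $(\Phi,\varepsilon)$ given the snapshots. There is a constant $C_0=C_0(b)$ such that, if $\Lambda\ge C_0(d+D\log N)$ and $n\Lambda^5\le N$, then*

$$\mathsf E\|\Phi_d^*\Phi_d'\|_2^2\le u^2\quad\text{and}\quad\mathsf E\,\varepsilon\varepsilon'\le C_0n\Lambda u^2,\qquad\text{where}\quad u=\Lambda^{2-d/2}+\frac{4\Lambda}{\sqrt N}.$$

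The proof adapts the cavity method of spin glass theory [17].

## 3 Application to Signal Detection

### 3.1 Description of the Problem and Assumptions

The steering vector of a uniform linear array is $\mathbf a(\varphi)=(1,e^{\imath\varphi},\dots,e^{\imath(p-1)\varphi})^\top$. With half-wavelength spacing, every $\varphi\in(-\pi,\pi)$ corresponds to a direction of arrival. We observe $n$ i.i.d. snapshots that satisfy (2.1) and have covariance

$$R=AR_SA^*+\sigma^2I_p,\qquad A=[\mathbf a(\varphi_1)\cdots\mathbf a(\varphi_q)]. \tag{3.1}$$

Here $q<p$, the $\varphi_j$ are distinct modulo $2\pi$, $R_S$ is positive definite, and $\sigma^2>0$. All of these are unknown.

Fix $1<b_1<b_2$. Let $\mathcal R(p,q)$ be the set of matrices (3.1) whose $q$ largest eigenvalues lie in $[b_1\sigma^2,b_2\sigma^2]$. There is no separate condition on the spacing of the $\varphi_j$ or on the conditioning of $A$ or $R_S$. A detector is a measurable function $\widehat q$ of the snapshots.

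### 3.2 General Analysis

**Theorem 2.** *Let $0<y_1<1$ and $\kappa\ge2$. There are a constant $c=c(b_1,b_2,y_1,\kappa)>0$ and a detector $\widehat q$ such that, if $p$ is sufficiently large and*

$$n\ge p\exp(-c\sqrt{\log p}),$$

*then $\mathsf P(\widehat q\ne q)\le p^{-1/2}$ for all $0\le q\le y_1p$, all $R\in\mathcal R(p,q)$, and all distributions satisfying (2.1). The detector uses polynomially many arithmetic operations and a bounded number of Hermitian eigendecompositions.*

**Theorem 3.** *There is a constant $C=C(b_1,b_2)$ such that the following hold as $q\to\infty$, uniformly in $p\ge q+2$, for Gaussian snapshots with $\sigma^2=1$ known.*

*(i) If $n\le q\exp(-C\sqrt{\log q})$, every detector has error probability at least $1/2-o(1)$ for some $R\in\mathcal R(p,q)\cup\mathcal R(p,q+1)$.*

*(ii) If $n\le q/(\log q)^C$, every estimator $\widehat P$ of the projector $P$ onto the range of $A$ has $\mathsf E\|\widehat P-P\|\ge1/3$ for some $R\in\mathcal R(p,q)$.*

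Let $n^*(p)$ be the least sample size at which some detector has error probability at most $1/3$ throughout the class of Theorem 2. Taking $q=\lfloor y_1p\rfloor-1$ in Theorem 3(i), we obtain our main result: for large $p$,

$$p\,e^{-C\sqrt{\log p}}\le n^*(p)\le p\,e^{-c\sqrt{\log p}}. \tag{3.2}$$

By Theorem 3(ii), a detector attaining (3.2) cannot proceed by estimating the signal subspace consistently. Ours makes a provisional count by smoothing, and then computes the error in that count from the inertia of a small matrix.

Set $y=\exp(c\sqrt{\log p})$, keep $n=\lceil p/y\rceil$ snapshots, and divide them into four nearly equal batches. Put

$$k=\lceil y^8\rceil,\qquad\ell=\Big\lceil\frac{40k}{1-y_1}\Big\rceil,\qquad\eta=\frac1{\log p},\qquad\theta=b_1-1.$$

Let $\mathcal I_0=[-\theta/4,\theta/4]$ and $\mathcal I_1=[3\theta/4,b_2]$. By the Bernstein–Walsh theorem [18], a function analytic near $\mathcal I_0\cup\mathcal I_1$ can be approximated on this set by polynomials, with an error exponentially small in the degree. We may therefore fix real polynomials $f,g$ of degree $O(\log k)$ such that

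$$|f(x)-1_{\mathcal I_0}(x)|\le k^{-6},\qquad\Big|g(x)-\frac1{x-\theta/2}\Big|\le k^{-6}\qquad(x\in\mathcal I_0\cup\mathcal I_1).$$

**Step 1.** Rescale all the data so that $\|X_t\|^2/p$ averages to one over the first batch. Form (2.2) from the second batch, and let $\widehat\sigma^2$ be the smallest eigenvalue of its principal submatrix with indices $k,\dots,p$. Divide the data by $\widehat\sigma$. From now on, $R$ and $\sigma^2$ refer to the rescaled data, and

$$T_0=(-I_p)\oplus\theta I_p,\qquad T=(R\oplus0)+T_0.$$

**Step 2.** Form (2.2) from the third batch and set $\widehat Q=\widehat M+\mathcal S_k(T_0)$. Let $\Pi$ be the spectral projector of $\widehat Q$ for the eigenvalues greater than $\eta$.

**Step 3.** Let the columns of $Z_0$ be orthonormal eigenvectors of $U^\ell\Pi U^{-\ell}-\Pi$ for its $3\ell$ eigenvalues of largest modulus. Let $Z=[U^{-t}Z_0]_{0\le t<\ell}$, the blocks being placed side by side.

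**Step 4.** Consider the unknown matrices

$$K=\big[U^t\big(f(T)-Uf(T)U^*\big)Z\big]_{0\le t<k},\qquad K_+=\Pi K,\qquad K_-=(I-\Pi)K,$$

$$G_\pm=K_\pm^*K_\pm,\qquad\Gamma=[K_+\ K_-]^*g(T)[K_+\ K_-].$$

Expand the entries of $G_\pm$ and $\Gamma$ into monomials in $T$, and estimate these from the fourth batch as in Proposition 2. Let $\widehat G_\pm$ and $\widehat\Gamma$ be the Hermitian parts of the resulting matrices.

**Step 5.** Diagonalize $\widehat G_\pm$ in an orthonormal basis. Let $W_\pm$ have one column $\lambda^{-1/2}v$ for each eigenpair $(\lambda,v)$ with $\lambda\ge k^{-6}$. With $W=W_+\oplus W_-$, return

$$\widehat q=(\operatorname{rank}\Pi-p)+\nu_+(W^*\widehat\Gamma W)-\operatorname{rank}W_+. \tag{3.3}$$

If a step is undefined, return zero.

The correction in (3.3) is possible because the noise projector has displacement rank at most two, in the sense of [14]. As a result, smoothing disturbs only $O(k)$ directions. Resolving them takes polynomials of degree about $\log k$, and each degree multiplies the variance in Proposition 2 by about $y$. Since $k$ is a power of $y$, the method works until $(\log y)^2$ is of order $\log p$. Theorem 3 shows that no method goes further.

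### 3.3 Specific Cases

In the model of [1], $X$ is a linear image of i.i.d. standardized variables. If they have a finite fourth moment $m_4$, then (2.1) holds with $\kappa=3+m_4$. Suppose that the array is uniform and linear, that $q/p$ and $p/n$ converge with $\lim q/p<1$, and that $R\in\mathcal R(p,q)$. Theorem 2 gives exact detection with probability tending to one whether or not the spectrum of $\widehat R$ splits. This includes the case $n<q$, in which the rank of $\widehat R$ is smaller than the number to be found.

The scenes used for Theorem 3 contain one source per Rayleigh cell throughout a sector. The scene with $q$ sources is obtained from the one with $q+1$ by deleting a source near the center of the sector. Its neighbors are placed so that the resulting vacancy is spread over many random beams. The source correlations then put this vacancy at the end of a chain of the kind considered in Theorem 1.

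## 4 Conclusion

For a uniform linear array facing proportionally many sources, exact detection under a spectral gap takes $p\exp(-\Theta(\sqrt{\log p}))$ snapshots in the worst case. Knowledge of the geometry thus saves more than any power of $\log p$ over spectrum splitting, and less than any power of $p$.

These results are asymptotic, and we make no claim about the performance of (3.3) on arrays of moderate size. We have not determined the best constant in the exponent of (3.2), nor whether Theorem 3(i) is sharp when $q$ is much smaller than $p$.

## 5 Appendix: Proofs

**Proof of Proposition 1.** In an eigenbasis of $U$, the map $\mathcal S_k$ multiplies entry $(j,l)$ by $k^{-1}\sum_{s<k}e^{\imath\pi s(j-l)/p}$. The squared moduli of these multipliers sum to $(2p)^2/k$. By (2.1), $\mathsf E\|Y_t\|_2^2\le4\kappa b^2p^2/k$, so a term of (2.2) is discarded with probability at most $Ck^{-1/2}$. By the Cauchy–Schwarz inequality and (2.1), this event contributes at most $Ck^{-1/4}$ to $\mathsf EXX^*$ in operator norm. Since $\mathcal S_k$ is a contraction, this bounds the bias of $\widehat M$.

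The truncated terms $Y_t'$ satisfy $0\preceq Y_t'\preceq LI$ and $\|\mathsf E(Y_t')^2\|\le bL$, where $L=pk^{-1/4}$. The matrix Bernstein inequality [16] gives

$$\mathsf P\Big(\Big\|\sum_t(Y_t'-\mathsf EY_t')\Big\|\ge x\Big)\le4p\exp\Big(\frac{-x^2}{2mbL+2Lx/3}\Big).$$

Take $x=C\sqrt{mL\log p}$. ∎

**Proof of Proposition 2.** By (2.1), for all nonrandom $u,v$,

$$\mathsf E|u^*(\widehat T_i-T)v|^2\le C\|u\|^2\|v\|^2/m.$$

Summing over an orthonormal basis of vectors $u$ gives $\mathsf E\|\widehat T_iv\|^2\le(Cp/m)\|v\|^2$. The difference in the statement is a sum of $j$ terms. The $i$th has $\widehat T_i-T$ in position $i$, factors $T$ to its left, and estimated factors to its right. By independence, its second moment is at most $(C/m)(Cp/m)^{j-1}$. The factor $j^2$ from the summation is absorbed in $C^j$. ∎

To prove Theorem 1, we embed its model in a family of *damped models*, indexed by numbers $\tau,s_{i,a}\in[0,1]$. Let $\Sigma$ act as the identity on $\mathcal E_0$ and as $s_{i,a}$ on $\mathcal E_{i,a}$. Given $\varpi=(\omega,\varepsilon)$, the snapshots are Gaussian with covariance

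$$R=R_*+\widetilde\Phi B\widetilde\Phi^*,\qquad\widetilde\Phi=\Sigma\Phi,\qquad B=\tfrac{1+\tau\varepsilon}2B_++\tfrac{1-\tau\varepsilon}2B_-.$$

By (A3), $\|B\|\le b$ and $\Sigma$ commutes with $R_*$. Moreover, $R=\Sigma R'\Sigma+(I-\Sigma^2)R_*$ for a convex combination $R'$ of $R_\pm$. The spectrum of $R$ therefore lies in $[1,b]$.

Let $\varpi^1=\varpi$, and let $\varpi^2,\dots,\varpi^5$ be independent draws from its conditional law given the data. Greek superscripts refer to these replicas. Given the data, the five replicas are i.i.d.

**Lemma 1.** *Under the hypotheses of Theorem 1, let the damping parameters depend affinely on $\lambda\in[0,1]$. Let $\psi$ be a function of $(\varpi^1,\varpi^2)$ that does not depend on $\lambda$, with $|\psi|\le2D$. Then*

$$\Big|\frac{d}{d\lambda}\mathsf E\psi\Big|\le Cn\Lambda\max_{\alpha,\beta\ne\gamma}\mathsf E\Big(|\psi|\,\big\|\widetilde\Phi^{\alpha*}\dot R^\gamma\widetilde\Phi^\beta\big\|_1\Big)+N^{-3},$$

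*where the dot denotes $d/d\lambda$ and $C=C(b)$.*

**Proof.** By (A3), $R_*^{-1}\widetilde\Phi=\widetilde\Phi D_*$ for some $D_*$ with $\|D_*\|\le1$. Two applications of the resolvent identity give

$$G:=R^{-1}-R_*^{-1}=\widetilde\Phi K\widetilde\Phi^*,\qquad\|K\|\le C. \tag{5.1}$$

Let $p_\alpha$ be the density of the data given $\varpi^\alpha$. Its ratio $L_\alpha$ to the density for covariance $R_*$ is a constant multiple of $\exp(-\sum_tx_t^*G^\alpha x_t)$. Bars will denote prior averages.

The expectation $\mathsf E\psi$ is the average of $\psi\int p_1p_2/\bar p$ over independent prior draws. Its derivative is therefore the prior average of

$$\psi\int\Big(\dot p_1\frac{L_2}{\bar L}+\dot p_2\frac{L_1}{\bar L}-\dot p_3\frac{L_1L_2}{\bar L^2}\Big).$$

Gaussian densities satisfy $\dot p_\gamma=\sum_{t,j,l}\dot R^\gamma_{jl}\,\partial^2p_\gamma/\partial x_{tj}\partial\bar x_{tl}$. We integrate by parts twice. These operations are legitimate because the prior is finitely supported, so that the ratios are bounded and their derivatives grow at most polynomially.

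Differentiating $L_\alpha$ produces a factor $-G^\alpha x_t$ or its adjoint. Differentiating $1/\bar L$ produces such a factor for a new replica, with the opposite sign. The derivative of $\mathsf E\psi$ is thus a signed sum of a bounded number of terms

$$n\,\mathsf E\big(\psi\operatorname{tr}(\dot R^\gamma G^\alpha)\big),\qquad n\,\mathsf E\big(\psi\operatorname{tr}(G^\alpha\dot R^\gamma G^\beta\widehat R)\big),\qquad\alpha,\beta\ne\gamma,$$

involving at most five replicas. By (5.1), each trace is bounded by $C\Psi\|\widetilde\Phi^{\alpha*}\dot R^\gamma\widetilde\Phi^\beta\|_1$, with $\beta=\alpha$ in the first case. Here

$$\Psi=1+\max_\alpha\operatorname{tr}(\widetilde\Phi^{\alpha*}\widehat R\widetilde\Phi^\alpha).$$

Each replica has the same joint law with the data as $\varpi$. Given $\varpi^\alpha$, its trace in $\Psi$ is therefore a nonnegative combination of standard exponential variables, with total weight at most $bD$. Jensen's and Markov's inequalities give $\mathsf P(\Psi>x)\le Ce^{-x/(2bD)}$. Hence $\mathsf E\Psi1_{\{\Psi>\Lambda\}}\le N^{-10}$ if $C_0$ is large. Since $\|\dot R^\gamma\|_1\le CD$ and $n,D\le N$, the event $\{\Psi>\Lambda\}$ contributes at most $N^{-3}$. ∎

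**Proof of Theorem 1.** By (A1), the overlap $O^{\alpha\beta}=\widetilde\Phi^{\alpha*}\widetilde\Phi^\beta$ is block diagonal. Let $u_a^2$ be the supremum of $\mathsf E\|O_{a'}^{12}\|_2^2$ over all layers $a'\ge a$ and all damped models. Clearly $u_a\le\sqrt D\le\Lambda$.

Fix a damped model and layers $a'\ge a\ge2$. We have

$$O^{12}_{a'}=\sum_io_i,\qquad o_i=s_{i,a'}^2\Phi_{i,a'}^{1*}\Phi_{i,a'}^2,\qquad\|o_i\|_2\le\Lambda/N.$$

Consequently

$$\mathsf E\|O_{a'}^{12}\|_2^2\le\frac{\Lambda^2}N+\sum_i\mathsf E\psi_i,\qquad\psi_i=\operatorname{Re}\operatorname{tr}\Big(o_i^*\sum_{j\ne i}o_j\Big). \tag{5.2}$$

Fix $i$. Keeping the function $\psi_i$ unchanged, multiply the parameters $s_{i,a},\dots,s_{i,d}$ of the model by $\lambda$.

At $\lambda=0$, the likelihood does not involve $\omega_{i,a'}$. Thus $\omega^1_{i,a'}$ has its prior law and is independent of all the other variables. By (A2), $\mathsf E\psi_i=0$ there.

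For every $\lambda$, the $L^2(\mathsf P)$ norm of $\psi_i$ is at most $(\Lambda/N)(u_a+\Lambda/N)$. Furthermore,

$$\widetilde\Phi^{\alpha*}\dot R^\gamma\widetilde\Phi^\beta=(\Phi^{\alpha*}\Sigma\dot\Sigma\Phi^\gamma)B^\gamma O^{\gamma\beta}+O^{\alpha\gamma}B^\gamma(\Phi^{\gamma*}\dot\Sigma\Sigma\Phi^\beta).$$

The factors in parentheses vanish on layers below $a$ and have Frobenius norm at most $\sqrt d\Lambda/N$. By (A4), only layers at least $a-2$ of the overlaps contribute. Since $\alpha,\beta\ne\gamma$, the nuclear norm of this matrix is at most $Cd(\Lambda/N)u_{a-2}$ in $L^2(\mathsf P)$.

Lemma 1, the Cauchy–Schwarz inequality, and (5.2) now yield

$$u_a^2\le\frac{\Lambda^2}N+\frac{Cdn\Lambda^3}N\Big(u_a+\frac\Lambda N\Big)u_{a-2}+\frac1{N^2}\le\frac{2\Lambda^2}N+\frac{u_au_{a-2}}\Lambda.$$

Hence $u_a\le u_{a-2}/\Lambda+2\Lambda/\sqrt N$. Iterating gives $u_{d-1}\le u$, which implies the first assertion.

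For the second, take $\Sigma=I$, $\tau=\lambda$, and $\psi=\varepsilon^1\varepsilon^2$. Then $\mathsf E\psi=0$ at $\lambda=0$, and

$$\Phi^{\alpha*}\dot R^\gamma\Phi^\beta=\tfrac12\varepsilon^\gamma O^{\alpha\gamma}(B_+-B_-)O^{\gamma\beta}.$$

By (A4), the expected nuclear norm of this matrix is at most $Cu_{d-1}^2$. Lemma 1 completes the proof. ∎

**Proof of Theorem 2.** Throughout, $p$ is sufficiently large, and each batch is analyzed conditionally on the preceding ones. The constants $C$ do not depend on the constant $c$ that defines $y$.

*(a) Normalization.* By (2.1), $\mathsf E\|X\|^4\le\kappa(\operatorname{tr}R)^2$. With probability at least $1-C/n$, the first rescaling therefore makes $\sigma^2\in[1/(2b_2),2]$. The error bound in Proposition 1 is then at most $C\sqrt{(\log p)/y}\le\eta^2$.

The principal submatrix of $\mathcal S_k(R\oplus0)$ with indices $k,\dots,p$ equals $\sigma^2I$ plus a nonnegative matrix. The range of the latter lies in the span of the $q$ truncated steering vectors. Since $q<p-k+1$, the smallest eigenvalue of the submatrix is $\sigma^2$.

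After Steps 1 and 2 we thus have, with probability at least $1-C/n$,

$$|\sigma^2-1|\le C\eta^2,\qquad\|\widehat Q-\mathcal S_k(Q)\|\le C\eta^2,\qquad Q:=(R-\sigma^2I_p)\oplus\theta I_p. \tag{5.3}$$

We assume (5.3) from now on. Let $\Omega$ be the projector onto $\ker Q$. It commutes with $T$. The eigenvalues of $T$ on its range lie in $\mathcal I_0$, and the others lie in $\mathcal I_1$. With $H=T-(\theta/2)I$, it follows that

$$\|f(T)-\Omega\|\le k^{-6},\qquad\|g(T)-H^{-1}\|\le k^{-6},\qquad\nu_+(H)=p+q. \tag{5.4}$$

Identify vectors of $\mathbb C^{2p}$ with polynomials of degree less than $2p$. Then $\ker Q$ is spanned by $h,zh,\dots,z^{p-q-1}h$, where $h(z)=\prod_j(z-e^{-\imath\varphi_j})$. Hence $\ker Q$ and $U\ker Q$ share a subspace of codimension one in each. Set $\Omega_s=U^s\Omega U^{-s}$ and $\Delta=\Omega-\Omega_1$. We obtain

$$\operatorname{rank}\Delta\le2,\qquad\operatorname{tr}\Delta=0,\qquad\Omega-\Omega_s=\sum_{t=0}^{s-1}U^t\Delta U^{-t}. \tag{5.5}$$

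*(b) Directions that smoothing classifies correctly.* Call $x$ *quiet* if $\|(\Omega-\Omega_s)x\|\le\eta^2\|x\|$ for all $0\le s<k$. We claim that, for quiet unit vectors,

$$\Pi x=x\ \Rightarrow\ \|\Omega x\|^2\le C\eta,\qquad\Pi x=0\ \Rightarrow\ \|(I-\Omega)x\|^2\le C\eta. \tag{5.6}$$

Write $Q_s=U^sQU^{-s}$. If $\Pi x=x$, then $x=\widehat Qv$ with $\|v\|\le1/\eta$, so $\|\Omega x\|^2\le\|\widehat Q\Omega x\|/\eta$. Since $Q_s\Omega=Q_s(\Omega-\Omega_s)$, (5.3) gives $\|\widehat Q\Omega x\|\le C\eta^2$.

If $\Pi x=0$, then $x^*\mathcal S_k(Q)x\le2\eta$, so $x^*Q_sx\le2\eta$ for some $s<k$. This gives $\|(I-\Omega_s)x\|^2\le C\eta$, and quietness completes the proof of (5.6).

Let $\mathcal B_0$ be the sum of the ranges of $\Pi U^t\Delta$ and $(I-\Pi)U^t\Delta$ for $0\le t<k$. Its dimension is at most $4k$. If $x\perp\mathcal B_0$, both $\Pi x$ and $(I-\Pi)x$ are quiet by (5.5). Therefore

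$$\|(\Omega-(I-\Pi))x\|\le C\sqrt\eta\,\|x\|\qquad(x\perp\mathcal B_0). \tag{5.7}$$

*(c) The matrix $Z$ sees the whole range of $\Delta$.* Let $\delta=1-y_1$, $D=\Omega-\Omega_\ell$, and $\widehat D=U^\ell\Pi U^{-\ell}-\Pi$. By (5.7), $\|(D-\widehat D)x\|\le C\sqrt\eta\|x\|$ on the subspace $\mathcal G=(\mathcal B_0+U^\ell\mathcal B_0)^\perp$, which has codimension at most $8k$. The subspace $\mathcal G\cap\ker D$ has codimension at most $8k+2\ell\le3\ell$. The minimax principle for singular values gives

$$\|(I-Z_0Z_0^*)\widehat D\|\le C\sqrt\eta. \tag{5.8}$$

Let $J=\operatorname{diag}(1,\dots,2p)$. Vectors in $\ker Q$ are supported on the first $p$ coordinates and $\ell\le p$, so $\operatorname{tr}JD=-\ell(p-q)$. As $\operatorname{tr}D=0$, the positive and negative parts of $D$ both have trace at least $\delta\ell/2$. By (5.5), $D$ has at most $\ell$ positive eigenvalues, and none exceeds one. At least $\delta\ell/4\ge10k$ of them are therefore at least $\delta/4$.

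The corresponding spectral subspace contains a unit vector $v\in\mathcal G$. The vector $x=Dv/\|Dv\|$ satisfies $x^*Dx\ge\delta/4$. By (5.8), it lies within $C\sqrt\eta$ of $u=Z_0Z_0^*x$. Hence $u^*Du\ge\delta/8$. By (5.5), there is a $t<\ell$ such that $u_+=U^{-t}u$ satisfies $u_+^*\Delta u_+\ge\delta/(8\ell)$. The same argument applied to $-D$ gives a vector $u_-$ with $u_-^*\Delta u_-\le-\delta/(8\ell)$.

Put $Y=[u_+\ u_-]$. The $2\times2$ matrix $Y^*\Delta Y$ has one eigenvalue of each sign, both of modulus at least $\delta/(8\ell)$. Since $\operatorname{rank}\Delta\le2$,

$$\Delta=\Delta Y(Y^*\Delta Y)^{-1}Y^*\Delta.$$

Also $\|u_\pm\|\le1$, and $|u_\pm^*w|\le\|Z^*w\|$ for every $w$. Thus $\|\Delta x\|\le Ck\|Z^*\Delta x\|$ for every $x$. Using (5.4), (5.5), and $\|Z\|\le\sqrt\ell$, we find for unit $x$ and $s<k$ that

$$\|(\Omega-\Omega_s)x\|\le Ck^2\big(\|K^*x\|+k^{-5}\big).$$

In particular,

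$$\|x\|=1\ \text{ and }\ \|K^*x\|\le2k^{-3}\quad\Rightarrow\quad x\text{ is quiet}. \tag{5.9}$$

*(d) Accuracy of Step 4.* The matrices $G_\pm$ and $\Gamma$ have $O(k^6)$ entries. Each entry is a linear combination of monomials covered by Proposition 2, of degree at most $d=O(\log y)$. The absolute values of the coefficients sum to at most $C^d$, because $f$ and $g$ are bounded on a fixed interval.

Use $d$ groups of $\lfloor n/(5d)\rfloor$ snapshots. The mean square error of each entry is then at most $(Cdy)^d/p$. By Chebyshev's inequality for the Frobenius norm,

$$\|\widehat G_\pm-G_\pm\|\le k^{-7},\qquad\|\widehat\Gamma-\Gamma\|\le k^{-7}, \tag{5.10}$$

except with probability at most $e^{C(\log y)^2}/p=p^{Cc^2-1}$. Choose $c$ so that $Cc^2\le1/3$. Then (5.3) and (5.10) hold together with probability at least $1-p^{-1/2}$. We show that they imply $\widehat q=q$.

*(e) Inertia.* Let $B=[K_+W_+\ \ K_-W_-]$, and let $\mathcal B$ be its range. Since $\|W\|^2\le k^6$,

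$$B^*B=I+O(1/k),\qquad W^*\widehat\Gamma W=B^*H^{-1}B+O(1/k) \tag{5.11}$$

in operator norm. We can write $\mathcal B^\perp=\mathcal F_+\oplus\mathcal F_-$, where $\mathcal F_+\subset\operatorname{ran}\Pi$, $\mathcal F_-\subset\ker\Pi$, and

$$\dim\mathcal F_+=\operatorname{rank}\Pi-\operatorname{rank}W_+.$$

For a unit vector $x\in\mathcal F_\pm$, the vector $K^*x=K_\pm^*x$ is orthogonal to the columns of $W_\pm$. On their orthogonal complement, $K_\pm$ has squared norm at most $k^{-6}+k^{-7}$. Thus $\|K^*x\|\le2k^{-3}$, and $x$ is quiet by (5.9). From (5.6) we get $\pm x^*Hx\ge\theta/8$.

Let $H_0$ be the compression of $H$ to $\mathcal B^\perp$. The last inequalities give $\nu_+(H_0)=\dim\mathcal F_+$. They also give, for $x_\pm\in\mathcal F_\pm$,

$$\operatorname{Re}\,(x_+-x_-)^*H_0(x_++x_-)\ge\tfrac\theta8\|x_++x_-\|^2,$$

so that $\|H_0^{-1}\|\le8/\theta$. The Schur complement $H/H_0$ therefore has norm at most $C$. Its inverse is the compression of $H^{-1}$ to $\mathcal B$, whose eigenvalues are consequently at least $1/C$ in modulus. By (5.11), $\nu_+(W^*\widehat\Gamma W)=\nu_+(H/H_0)$.

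Haynsworth's formula [15], $\nu_+(H)=\nu_+(H_0)+\nu_+(H/H_0)$, now reads

$$p+q=\operatorname{rank}\Pi-\operatorname{rank}W_++\nu_+(W^*\widehat\Gamma W).$$

By (3.3), $\widehat q=q$. ∎

**Proof of Theorem 3.** Let $M\ge4$ be an integer, to be chosen in terms of $b_1$ and $b_2$. Let $d$ be an integer with

$$M^d\ge(\log q)^8,\qquad d\le\lceil\sqrt{\log q}\,\rceil.$$

Thus $M^d=q^{o(1)}$. Set

$$\delta=M^{-3d},\qquad N=\lfloor q/(4M^d)\rfloor,\qquad N_c=\lceil\delta N\rceil,\qquad m=\lceil\log_2q\rceil.$$

Until $M$ is chosen, $c$ and $C$ are absolute constants, and $q$ is sufficiently large in terms of $M$.

*(a) The two scenes.* We say that a source with $\varphi=2\pi x/p$ is at position $x$. Its steering vector is proportional to

$$v(x)=p^{-1/2}\big(e^{\imath\pi(2t-p+1)x/p}\big)_{0\le t<p}.$$

We work in the orthonormal basis $e_j=(-1)^jv(j)$, indexed by the integers $-p/2<j\le p/2$. For noninteger $x$, the coordinates of $v(x)$ are proportional to

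$$\frac1{s(x-j)},\qquad\text{where}\quad s(x)=\frac p\pi\sin\frac{\pi x}p.$$

Let $\mathcal J$ consist of the $q+1$ indices with $-(q+1)/2<j\le(q+1)/2$, and let $\mathcal O$ consist of the others. Choose $N$ adjacent blocks of $M^d$ consecutive integers in $[-q/8,q/8]$. Let $\mathcal K$ be their union, and let $x_i$ be the first point of block $i$. The $N_c$ blocks with the smallest $|x_i|$ are *central*, and the others are *peripheral*. Central blocks have $|x_i|\le\delta q$.

Divide each block into $M$ equal intervals, and repeat this for $d$ generations. Independent uniform digits $\omega_{i,1},\dots,\omega_{i,d}$ select a nested sequence of intervals in block $i$. Let $\pi_{i,a}$ be the uniform probability vector on the selected interval of generation $a$, and put

$$\chi_{i,0}=\pi_{i,0},\qquad\chi_{i,a}=\pi_{i,a}-\pi_{i,a-1}\quad(a\ge1).$$

For $a\ge1$, $\chi_{i,a}$ has mean zero given the earlier digits. It belongs to the space $\mathcal E_{i,a}$ of vectors supported in block $i$ that are constant on the intervals of generation $a$ and sum to zero on those of generation $a-1$. These spaces are mutually orthogonal, and they are orthogonal to the vectors $\chi_{i,0}$. The numbers $v_a=\|\chi_{i,a}\|^2$ are nonrandom, with

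$$v_0=M^{-d},\qquad M-1\le v_{a+1}/v_a\le M.$$

Define

$$\xi=\sum_i\mu_i\sum_{a=0}^d\lambda_i^a\chi_{i,a},\qquad(\mu_i,\lambda_i)=\begin{cases}(1/N_c,\ 1/2)&\text{for central blocks},\\(1/(MN),\ 1/M)&\text{for peripheral blocks}.\end{cases}$$

The inner sum is a convex combination of the $\pi_{i,a}$ with positive weight on $\pi_{i,0}$. Hence $\xi$ is strictly positive on $\mathcal K$ and has mass $\mu_i$ on block $i$. In particular, $1\le\sum_j\xi_j\le2$ and $\|\xi\|^2\le2/N_c$.

By positivity, the function

$$F(x)=\sum_{j\in\mathcal K}\frac{\xi_j}{s(x-j)}$$

has a zero between any two consecutive points of $\mathcal K$. *Scene $-$* has a source at one such zero in each of these $|\mathcal K|-1$ intervals, and a source at every point of $\mathcal J\setminus\mathcal K$. It has $q$ sources. *Scene $+$* has one more source, at a nonrandom point $x_*\in(0,1)$. Since $\omega$ takes finitely many values, we can choose $x_*$ distinct from all the possible positions in scene $-$.

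*(b) Their noise subspaces.* For $l\in\mathcal O$, set

$$\bar F(l)=\sum_i\frac{\mu_i}{s(l-x_i)},\qquad\rho_l(x)=\frac{s(x-x_*)}{s(x-l)\,s(l-x_*)\,\bar F(l)}.$$

These are nonrandom. For real $|x|\le q/8$, the ratio $s(l-x)/l$ lies between two positive constants. So do $lF(l)$ and $l\bar F(l)$, and $|F(l)-\bar F(l)|\le CM^d/l^2$. Define the real vectors

$$w^l=e_l+\frac{\bar F(l)}{F(l)}\sum_{j\in\mathcal K}\xi_j\rho_l(j)e_j.$$

The trigonometric identity

$$\frac{s(x-x_*)}{s(x-j)s(x-l)}=\frac{s(j-x_*)}{s(j-l)s(x-j)}+\frac{s(l-x_*)}{s(l-j)s(x-l)}$$

gives

$$\sum_j\frac{w^l_j}{s(x-j)}=\frac{\bar F(l)}{F(l)}\rho_l(x)F(x).$$

This vanishes at $x_*$ and at the chosen zeros of $F$, and $w^l$ vanishes on $\mathcal J\setminus\mathcal K$. By a dimension count, the $w^l$ span the noise subspace of scene $+$. Together with $\xi$, they span that of scene $-$.

On the complex disk $|x|\le q/4$ we have $|s(x-l)|\ge c|l|$. Thus $\rho_l(x)/(x-x_*)$ is analytic and bounded by $C/|l|$ there. Let $r_l$ be $x-x_*$ times its Taylor polynomial at zero of degree $m-1$. Write $\|\cdot\|_\infty$ for the supremum on $[-q/8,q/8]$. Cauchy's estimates give $\|\rho_l-r_l\|_\infty+\|\rho_l'\|_\infty\le C/|l|$. Consequently, for $j$ in block $i$,

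$$\|r_l\|_\infty\le\frac{Cq}{|l|},\qquad|w^l_j-\xi_jr_l(x_i)|\le\frac{CM^d}{|l|}\xi_j. \tag{5.12}$$

Note also that $\sum_{l\in\mathcal O}l^{-2}\le C/q$.

*(c) The layers.* For a complex polynomial $r$ of degree at most $m$, put

$$J_ar=\sum_i\mu_i\lambda_i^ar(x_i)\chi_{i,a}\quad(0\le a\le d),\qquad J_{-1}=J_{d+1}=0.$$

The ranges of the $J_a$ are mutually orthogonal and orthogonal to $\mathbb C^{\mathcal O}$. The quantity

$$\|J_ar\|^2=v_a\sum_i\mu_i^2\lambda_i^{2a}|r(x_i)|^2 \tag{5.13}$$

is nonrandom. The total weight $\sum\mu_i^2\lambda_i^{2a}$ of the central blocks, divided by that of the peripheral blocks, lies between $1/\delta$ and $2M^{2d+2}/\delta$. For constant $r$, the central blocks therefore carry a fraction $1-o(1)$ of (5.13).

Suppose instead that $r\ne0$ and $r(x_*)=0$. Markov's polynomial inequality gives $\|r'\|_\infty\le8m^2\|r\|_\infty/q$. Hence $|r(x_i)|\le C\delta m^2\|r\|_\infty$ on the central blocks, while $|r(x_i)|\ge\|r\|_\infty/2$ on at least $cN/m^2$ peripheral blocks. The ratio of the central part of (5.13) to the peripheral part is now at most

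$$C\delta M^{2d+2}m^6=o(1).$$

Write a general polynomial as $r=r^\circ+t$, where $t=r(x_*)$. By the preceding two paragraphs, $J_ar^\circ$ and $J_at$ are nearly orthogonal, and their norms may be computed, up to a factor $1+o(1)$, on the peripheral and central blocks respectively. This yields

$$\|J_ar\|^2\ge\tfrac12\big(\|J_ar^\circ\|^2+\|J_at\|^2\big), \tag{5.14}$$

$$\|J_{a+1}r^\circ\|^2\le\frac2M\|J_ar^\circ\|^2,\qquad\|J_{a-1}t\|^2\le\frac8M\|J_at\|^2. \tag{5.15}$$

The same estimates show that $J_a$ is injective for $0\le a\le d$, and that

$$\text{each block carries at most a fraction }C/(\delta N)\text{ of }\|J_ar\|^2. \tag{5.16}$$

Finally, $r_l(x_*)=0$, so (5.12) gives, for $z\in\mathbb C^{\mathcal O}$,

$$\Big\|J_0\sum_lz_lr_l\Big\|^2\le\frac{2M^{-d}}{M^2N}\,Cq\|z\|^2\le\frac C{M^2}\|z\|^2. \tag{5.17}$$

*(d) The covariance matrices.* Define a linear map $V$ by

$$Ve_l=J_0r_l\quad(l\in\mathcal O),\qquad VJ_a(r^\circ+t)=J_{a+1}r^\circ+J_{a-1}t\quad(0\le a\le d),$$

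and by $V=0$ on the orthogonal complement of these vectors. By (5.14), (5.15), (5.17), and the orthogonality of the layers, $\|V\|\le\varrho:=C/\sqrt M$. Now let $\theta=(b_1+b_2)/2-1$, and choose $M$ so large that

$$\varrho\le1/20,\qquad1+\theta(1\pm\varrho)^2\in(b_1,b_2).$$

Let $P_{\mathcal J}$ be the projector onto $\mathbb C^{\mathcal J}$, and set

$$\zeta=\frac{J_d1}{\|J_d1\|},\qquad L_+=P_{\mathcal J}-V,\qquad L_-=(I-\zeta\zeta^*)L_+,\qquad R_\pm=I+\theta L_\pm^*L_\pm.$$

The maps $L_+$ and $L_-$ are within $\varrho$ of the projectors $P_{\mathcal J}$ and $P_{\mathcal J}-\zeta\zeta^*$, and they take values in the ranges of these projectors. Their ranks are thus $q+1$ and $q$, and their nonzero singular values lie in $[1-\varrho,1+\varrho]$.

Put $\widetilde w^l=e_l+\sum_aJ_ar_l$, and note that $\xi=\sum_aJ_a1$. Telescoping gives

$$L_+\widetilde w^l=0,\qquad L_+\xi=J_d1.$$

Hence the $\widetilde w^l$ span $\ker L_+$, and together with $\xi$ they span $\ker L_-$. Since $\widetilde w^l_j=\xi_jr_l(x_i)$ on block $i$, (5.12) gives

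$$\sum_l\|w^l-\widetilde w^l\|^2\le CM^{2d}\|\xi\|^2/q\le q^{-2+o(1)}.$$

Let $P_\pm$ project onto the signal subspace of scene $\pm$, and let $\widetilde P_\pm$ project onto $(\ker L_\pm)^\perp$. The Gram matrix of the $w^l$ dominates the identity because of their coordinates in $\mathcal O$. This remains true after their components along $\xi$ are removed. Since $P_\pm$ and $\widetilde P_\pm$ have the same rank,

$$\|P_\pm-\widetilde P_\pm\|_2^2=2\|\widetilde P_\pm(I-P_\pm)\|_2^2\le2\sum_l\|w^l-\widetilde w^l\|^2\le q^{-2+o(1)}. \tag{5.18}$$

Define $R_\pm'=I+P_\pm(R_\pm-I)P_\pm$. By (5.18), $\|R_\pm'-R_\pm\|_2^2\le q^{-2+o(1)}$. By Weyl's inequality, the eigenvalues of $R_\pm'$ on the signal subspace lie in $[b_1,b_2]$. Therefore

$$R_-'\in\mathcal R(p,q),\qquad R_+'\in\mathcal R(p,q+1).$$

For $n\le q$, the Kullback–Leibler divergence between Gaussian samples with covariances $R_\pm'$ and $R_\pm$ is at most $Cn\|R_\pm'-R_\pm\|_2^2=o(1)$, uniformly in $\omega$. By Pinsker's inequality, it suffices to prove the lower bounds for $R_\pm$, provided the loss is bounded.

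*(e) Application of Theorem 1.* For each $a$, take a nonrandom basis of polynomials that is orthonormal for (5.13). Let its image under $J_a$ form the columns of $\Phi_a$. Append to $\Phi_0$ an orthonormal basis of the orthogonal complement of $\{z:\sum_lz_lr_l=0\}$ in $\mathbb C^{\mathcal O}$. Then $D\le(d+2)(m+1)$, and $V=\Phi V_0\Phi^*$ with $V_0$ nonrandom and block tridiagonal. Moreover, $L_+^*\zeta=\Phi z_0$ for a nonrandom vector $z_0$ supported on layers $d-1$ and $d$.

Thus $R_\pm=R_*+\Phi B_\pm\Phi^*$, with

$$R_*=I+\theta P_{\mathcal J},\qquad B_+=\theta(V_0^*V_0-V_0-V_0^*),\qquad B_-=B_+-\theta z_0z_0^*.$$

By (5.16), conditions (A1)–(A4) hold with $\Lambda=M^{4d}$ and $b=b_2$. For large $q$, the remaining hypotheses of Theorem 1 hold whenever

$$n\le q/(5M^{21d}). \tag{5.19}$$

For (i), take $d=\lceil\sqrt{\log q}\,\rceil$. The assumed bound on $n$ implies (5.19) if $C$ is large. We have $\Lambda^{2-d/2}\le1/q$, so $u\le5\Lambda/\sqrt N$. Theorem 1 gives

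$$\mathsf E\big[\mathsf E(\varepsilon\mid X_1,\dots,X_n)^2\big]=\mathsf E\,\varepsilon\varepsilon'\le Cn\Lambda^3/N\le C\Lambda^{-2}=o(1).$$

The Bayes error for $\varepsilon$ equals $\frac12-\frac12\mathsf E|\mathsf E(\varepsilon\mid X_1,\dots,X_n)|$, and so tends to $1/2$. Since the number of sources determines $\varepsilon$, (i) follows.

For (ii), take the least $d$ with $M^d\ge(\log q)^8$. Again (5.19) holds if $C$ is large, and $u=o(1)$. Apply Theorem 1 with both matrices equal to $B_-$, and let primes now refer to the conditionally independent copy. We get $\mathsf E|\zeta^*\zeta'|\le u$. Furthermore,

$$\|L_-\zeta\|\le\varrho,\qquad\|L_-'\zeta\|\ge1-|\zeta^*\zeta'|-\varrho.$$

The bounds on the singular values imply $\|\widetilde P_-\zeta\|\le2\varrho$ and $\|\widetilde P_-'\zeta\|\ge1-|\zeta^*\zeta'|-2\varrho$. Hence

$$\mathsf E\|\widetilde P_--\widetilde P_-'\|\ge4/5-o(1).$$

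The two projectors have the same joint law with the data. By the triangle inequality, every estimator satisfies $\mathsf E\min\{1,\|\widehat P-\widetilde P_-\|\}\ge2/5-o(1)$. Together with (5.18) and the end of part (d), this proves (ii). ∎

## References

[1] J. W. Silverstein and P. L. Combettes, Signal detection via spectral theory of large dimensional random matrices, *IEEE Trans. Signal Process.* 40 (1992), 2100–2105. Long version: arXiv:2212.04010.

[2] Z. D. Bai and J. W. Silverstein, Exact separation of eigenvalues of large dimensional sample covariance matrices, *Ann. Probab.* 27 (1999), 1536–1555.

[3] P. Loubaton and P. Vallet, Almost sure localization of the eigenvalues in a Gaussian information plus noise model: Application to the spiked models, *Electron. J. Probab.* 16 (2011), 1934–1959.

[4] A. Knowles and J. Yin, Anisotropic local laws for random matrices, *Probab. Theory Related Fields* 169 (2017).

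[5] A. Onatski, M. J. Moreira, and M. Hallin, Asymptotic power of sphericity tests for high-dimensional data, *Ann. Statist.* 41 (2013).

[6] A. Onatski, Detection of weak signals in high-dimensional complex-valued data, *Random Matrices Theory Appl.* 3 (2014).

[7] W. Kong and G. Valiant, Spectrum estimation from samples, *Ann. Statist.* 45 (2017).

[8] W. Kong and G. Valiant, Estimating learnability in the sublinear data regime, arXiv:1805.01626.

[9] T.-J. Shan, M. Wax, and T. Kailath, On spatial smoothing for direction-of-arrival estimation of coherent signals, *IEEE Trans. Acoust. Speech Signal Process.* 33 (1985).

[10] G.-T. Pham, P. Loubaton, and P. Vallet, Performance analysis of spatial smoothing schemes in the context of large arrays, arXiv:1503.08196.

[11] W. Li, Z. Zhu, W. Gao, and W. Liao, Stability and super-resolution of MUSIC and ESPRIT for multi-snapshot spectral estimation, arXiv:2105.14304.

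[12] P. Liu and H. Zhang, A theory of computational resolution limit for line spectral estimation, arXiv:2003.02917.

[13] T. T. Cai, Z. Ren, and H. H. Zhou, Optimal rates of convergence for estimating Toeplitz covariance matrices, *Probab. Theory Related Fields* 156 (2013).

[14] T. Kailath, S.-Y. Kung, and M. Morf, Displacement ranks of matrices and linear equations, *J. Math. Anal. Appl.* 68 (1979).

[15] E. V. Haynsworth, Determination of the inertia of a partitioned Hermitian matrix, *Linear Algebra Appl.* 1 (1968).

[16] J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).

[17] M. Talagrand, *Mean Field Models for Spin Glasses*, vol. I, Springer, 2011.

[18] J. L. Walsh, *Interpolation and Approximation by Rational Functions in the Complex Domain*, American Mathematical Society, 1935.

[19] M. Wax and T. Kailath, Detection of signals by information theoretic criteria, *IEEE Trans. Acoust. Speech Signal Process.* 33 (1985).
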